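\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\eps}{\varepsilon}

\title[The Noether Problem for torsion subgroups of tori]{All possible answers to the Noether Problem for torsion subgroups of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a torus, and let $e(T)$ be the period of the generic $T$-torsor. Scavia proved that the stable birational type of $BT[d]$ is periodic in $d$ modulo $e(T)$. We determine exactly which periodic behaviors occur. For every $e$, we find all equivalence relations of the form ``$BT[m]$ is stably birational to $BT[n]$'' with $e(T)=e$, together with the sets of $d$ for which $BT[d]$ is stably or retract rational. Each possibility is realized by a $\Q$-torus whose splitting group is a product of two cyclic groups.
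\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $H$ a linear algebraic group over $k$, and $V$ a generically free representation of $H$. The stable birational type of $V/H$ is independent of $V$, and is called the stable birational type of $BH$. The stable and retract forms of the Noether Problem ask whether $BH$ is stably rational or retract rational. The first negative answers are due to Swan \cite{swan} and Voskresenskii \cite{vosk}, and the case of constant finite abelian groups was settled by Lenstra \cite{lenstra}. Non-principal prime ideals of cyclotomic fields play a central role in these works.

Scavia \cite{scavia} studied the problem for the torsion subgroups $T[d]$ of a $k$-torus $T$. Let $e(T)$ be the period of a generic $T$-torsor. By \cite[Theorem 1.1]{scavia}, the stable birational type of $BT[d]$ is determined by $\pm d$ modulo $e(T)$, it is that of $T\times BT$ when $e(T)\mid d$, and the retract rationality of $BT[d]$ is determined by $\gcd(d,e(T))$. For Galois norm one tori, the integers $d$ such that $BT[d]$ is retract rational are listed in \cite[Theorem 1.2]{scavia}. Later work on tori has treated other special families, such as multinorm one tori \cite{hko} and tori of small dimension \cite{hy}.

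It remains to understand what else constrains the sequence $BT[d]$ for an arbitrary torus. For instance, the sets of $d$ found in \cite[Theorem 1.2]{scavia} are closed under taking divisors, and one may wonder if this is always so. One may also ask whether $BT[d]$ must be retract rational when $T$ and $BT$ are stably rational, or whether $BT[2]$ must be stably rational when $BT[6]$ is. In this paper we find the complete list of constraints. All three questions have a negative answer.

Let $\N$ be the set of positive integers, let $e\in\N$, and let $\mc P(e)$ be the set of prime powers $p^j>1$ dividing $e$. A function $f$ from $\N$ to an abelian group is \emph{additive of level $e$} if
\[f(d)=f(\gcd(d,e))\ \text{ for all $d$},\qquad f(mn)=f(m)+f(n)\ \text{ for coprime $m,n$}.\]
Such a function is determined by its values on $\mc P(e)$, and these are arbitrary. For $\Sigma\subseteq\mc P(e)$, we denote by $\Sigma(d)$ the set of primes $p$ such that the $p$-part of $\gcd(d,e)$ belongs to $\Sigma$. A \emph{pattern of level $e$} is a pair $(f,\Sigma)$, where $f$ is additive of level $e$ with values in a finite abelian group, and $\Sigma\subseteq\mc P(e)$. A torus $T$ \emph{realizes} $(f,\Sigma)$ if, for all $d,m,n\in\N$:
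\begin{itemize}
\item $BT[m]$ is stably birational to $BT[n]$ if and only if $f(m)=f(n)$ and $\Sigma(m)=\Sigma(n)$;
\item $BT[d]$ is retract rational if and only if $\Sigma(d)=\emptyset$.
\end{itemize}
Since $T[1]$ is trivial, $BT[d]$ is then stably rational exactly when $f(d)=0$ and $\Sigma(d)=\emptyset$.

\begin{thm}\label{main}
Let $e\geq1$.
\begin{enumerate}[label=(\alph*)]
\item Every torus $T$ with $e(T)=e$, over any field, realizes a pattern of level $e$. In particular, $BT[d]$ is stably birational to $BT[\gcd(d,e)]$, and it is stably rational if $d$ is prime to $e$.
\item Conversely, let $(f,\Sigma)$ be any pattern of level $e$. There is a product $G$ of two finite cyclic groups with the following property. For every Galois extension $L/k$ with group $G$, the pattern $(f,\Sigma)$ is realized by a $k$-torus $T$ split by $L$, such that $e(T)=e$ and $BT$ is stably rational. If $\Sigma=\emptyset$, one may take $G$ cyclic.
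\end{enumerate}
\end{thm}

The group $G$ cannot be cyclic if $\Sigma\neq\emptyset$, because tori split by cyclic extensions are retract rational. As a consequence of Theorem \ref{main}, we obtain all the sets of $d$ for which the Noether Problem can have a positive solution.

\begin{thm}\label{sets}
Let $k$ be a field over which every product of two finite cyclic groups is a Galois group, for example a global field. Let $e\geq1$ and $\mc D\subseteq\N$.
\begin{enumerate}[label=(\alph*)]
\item There is a $k$-torus $T$ with $e(T)=e$ and
\[\mc D=\{d: BT[d]\text{ is retract rational}\}\]
if and only if the following conditions hold: $1\in\mc D$; $d\in\mc D\Leftrightarrow\gcd(d,e)\in\mc D$; and $mn\in\mc D\Leftrightarrow m,n\in\mc D$ for coprime $m,n$.
\item There is a $k$-torus $T$ with $e(T)=e$ and
\[\mc D=\{d: BT[d]\text{ is stably rational}\}\]
if and only if $\mc D$ is the zero set of an additive function of level $e$ with values in a finite abelian group. This also holds when $k$ is a finite field.
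\end{enumerate}
\end{thm}

Part (a) of Theorem \ref{main} follows quickly from a computation in \cite{scavia} and a theorem of Oliver \cite{oliver}; see Section \ref{necessity}. Most of the paper is devoted to part (b). In Section \ref{kernels} we attach tori to certain finite modules $X$ over a Hecke algebra, in such a way that $BT[d]$ is governed by $X/dX$. In Section \ref{spikes} we make retract rationality fail at a single prescribed element of $\mc P(e)$. To realize $f$, we need the obstructions to stable rationality coming from different primes to cancel each other. This rests on a statement about cyclotomic class groups, proved in Section \ref{cyclotomic}. The proofs of the two theorems are completed in Sections \ref{sufficiency} and \ref{application}.

\section{Preliminaries}\label{preliminaries}

Let $G$ be a finite group. A $G$-lattice is \emph{invertible} if it is a direct summand of a permutation lattice, and \emph{coflasque} if its $H^1$ vanishes on every subgroup of $G$. We denote by $\mc S(G)$ the monoid of $G$-lattices under direct sum, where $[M]=[M']$ if $M\oplus P\cong M'\oplus P'$ for some permutation lattices $P,P'$. The class $[M]$ lies in the group of units $\mc S(G)^\times$ if and only if $M$ is invertible. By \cite[Lemme 9]{cts}, a class is a unit if and only if its restrictions to all Sylow subgroups are units. If $H$ is normal in $G$, the inflation map $\mc S(G/H)\to\mc S(G)$ is injective, as one sees by taking $H$-invariants.

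Let $L/k$ be a Galois extension with group $G$, and let $T$ be a $k$-torus split by $L$, with character lattice $\hat T$ and cocharacter lattice $T_*$. Choose a coflasque resolution of $T_*$, that is, an exact sequence $0\to C\to P\to T_*\to0$ with $P$ permutation and $C$ coflasque, and set
\[\rho(T):=[C]\in\mc S(G).\]
This is the dual of the usual flasque class of $\hat T$. Two tori split by $L$ are stably birational if and only if they have the same invariant $\rho$, and $T$ is retract rational if and only if $\rho(T)$ is a unit; see \cite{cts}, \cite[Theorem 3.14]{saltman} and \cite[\S2]{ek}.

Fix an exact sequence of tori split by $L$
\begin{equation}\label{resolution}
1\to T\to S\to Q\to1,
\end{equation}
with $S$ quasi-split and $\hat Q$ coflasque, and let $\alpha\in\on{Ext}^1_G(\hat T,\hat Q)$ be its class. By \cite[Theorem 3.1]{merkurjev}, $e(T)$ is the order of $\alpha$. In particular $e(T)$ divides $|G|$, and $e(T\times T')=\on{lcm}(e(T),e(T'))$. The tori $Q$ and $T_d:=S/T[d]$ represent the stable birational types of $BT$ and $BT[d]$. By \cite[Proposition 3.1]{scavia},
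\begin{equation}\label{multiple}
\text{$T_d$ is the extension of $Q$ by $T$ with class $d\alpha$.}
\end{equation}
We set $\beta_T(d):=\rho(T_d)$.

The next lemma is a reformulation of a theorem of Oliver.

\begin{lemma}\label{cancel}
The monoid $\mc S(G)$ is cancellative.
\end{lemma}

\begin{proof}
We use the following result \cite[Lemma 1 and Theorem 5]{oliver}; see also \cite[\S4]{kt}. If $I$ is a projective $\Z[G]$-module such that $I\oplus U\cong\Z[G]\oplus U$ for some lattice $U$, then $I\oplus P\cong\Z[G]\oplus P$ for some permutation lattice $P$.

It suffices to show that $M\oplus U\cong M'\oplus U$ implies $[M]=[M']$. By the Krull--Schmidt theorem over $\Z_p[G]$, the lattices $M$ and $M'$ are in the same genus. Roiter's replacement theorem \cite[Theorem 31.28]{cr} then gives a projective module $I$ with $M\oplus\Z[G]\cong M'\oplus I$. Hence $I\oplus M'\oplus U\cong\Z[G]\oplus M'\oplus U$. By Oliver's theorem $[I]=0$, so $[M]=[M']$.
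\end{proof}

\section{Proof of Theorem \ref{main}(a)}\label{necessity}

\begin{prop}\label{additive}
For every torus $T$ we have $\beta_T(1)=0$, $\beta_T(d)=\beta_T(\gcd(d,e(T)))$ for all $d$, and $\beta_T(mn)=\beta_T(m)+\beta_T(n)$ for coprime $m,n$.
\end{prop}

\begin{proof}
The first equality holds because $T_1=S$. The third holds because $T[mn]\cong T[m]\times T[n]$, so that $BT[mn]$ is stably birational to $T_m\times T_n$.

Let $e=e(T)$ and $c=\gcd(d,e)$. By (\ref{multiple}), $\hat T_d\oplus\hat T$ is the extension of $\hat T\oplus\hat T$ by $\hat Q$ with class $(d\alpha,0)=(d\alpha,e\alpha)$. Some matrix in $\on{GL}_2(\Z)$ takes $(d,e)$ to $(c,0)$. Pulling back along the corresponding automorphism of $\hat T\oplus\hat T$, we find $\hat T_d\oplus\hat T\cong\hat T_c\oplus\hat T$. Thus $\beta_T(d)+\rho(T)=\beta_T(c)+\rho(T)$, and Lemma \ref{cancel} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
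By Lemma \ref{cancel}, $\mc S(G)$ embeds in an abelian group. By Proposition \ref{additive}, $\beta_T$ is additive of level $e$, and so takes finitely many values. The group generated by these values has a finite quotient $A$ in which they remain distinct. Let $f(d)\in A$ be the image of $\beta_T(d)$. Then $BT[m]$ is stably birational to $BT[n]$ if and only if $f(m)=f(n)$.

Let $\Sigma$ be the set of $p^j\in\mc P(e)$ such that $\beta_T(p^j)$ is not a unit. For each prime $p$, choose a Sylow $p$-subgroup $G_p$. Restriction to $G_p$ corresponds to extension of scalars to $L^{G_p}$, and over this field the period of the generic torsor is a power of $p$. Let $c_p$ be the $p$-part of $\gcd(d,e)$. Applying Proposition \ref{additive} over $k$ and over the fixed fields of the Sylow subgroups, we get
\[\beta_T(d)|_{G_p}=\beta_T(c_p)|_{G_p},\qquad\beta_T(c_p)|_{G_q}=0\quad(q\neq p).\]
It follows that $\Sigma(d)$ is the set of $p$ such that $\beta_T(d)|_{G_p}$ is not a unit. Therefore $\Sigma(d)$ is determined by $\beta_T(d)$, and it is empty exactly when $\beta_T(d)$ is a unit. This shows that $T$ realizes $(f,\Sigma)$.
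\end{proof}

\section{Kernels of surjections of quasi-split tori}\label{kernels}

Let $\Pi:=\bigoplus_{H\leq G}\Z[G/H]$ and $\Lambda:=\on{End}_G(\Pi)$. By a \emph{$\Lambda$-module} we mean a finitely generated right $\Lambda$-module. These are the finitely generated cohomological Mackey functors for $G$ \cite{yoshida}; see \cite[\S2]{kt} for their relation to invertible lattices. The projections of $\Pi$ onto its summands decompose every $\Lambda$-module as a sum of abelian groups $X=\bigoplus_HX(H)$. We abbreviate $X/dX$ to $X/d$.

A $G$-lattice $M$ gives a $\Lambda$-module $\ul M:=\on{Hom}_G(\Pi,M)$, with $\ul M(H)=M^H$. One recovers $M$, with its $G$-action, as $\ul M(1)$. If $P$ is invertible, then $\ul P$ is projective and $\on{Hom}_\Lambda(\ul P,\ul M)=\on{Hom}_G(P,M)$. Hence every $\Lambda$-module $X$ fits in an exact sequence
\begin{equation}\label{syzygy}
0\to\ul C\to\ul{P_2}\to\ul{P_1}\to\ul{P_0}\to X\to0,
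\end{equation}
where the $P_i$ are permutation lattices and $C=\ker(P_2\to P_1)$. By Schanuel's lemma, the class
\[\omega(X):=[C]\in\mc S(G)\]
depends only on $X$. It is additive on direct sums. Let $Y:=\ker(P_1\to P_0)$. Exactness at $\ul{P_1}$ says that $P_2^H\to Y^H$ is surjective for all $H$, that is, that $0\to C\to P_2\to Y\to0$ is a coflasque resolution. Thus $\omega(X)$ is the invariant $\rho$ of a torus with cocharacter lattice $Y$.

\begin{lemma}\label{omega}
Let $X$ be a $\Lambda$-module.
\begin{enumerate}[label=(\alph*)]
\item If $0\to X'\to X\to X''\to0$ is exact and $\omega(X'')$ is a unit, then $\omega(X)=\omega(X')+\omega(X'')$.
\item If $0\to I_3\to I_2\to I_1\to I_0$ is an exact sequence of invertible lattices and $X=\on{coker}(\ul{I_1}\to\ul{I_0})$, then $\omega(X)=[I_3]-[I_2]+[I_1]-[I_0]$.
\item If $\omega(X)$ is a unit and $X(H)=0$ for all cyclic $H\leq G$, then $X(G)=0$.
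\end{enumerate}
\end{lemma}

\begin{proof}
(a). The horseshoe lemma gives sequences (\ref{syzygy}) for $X',X,X''$ whose left terms form an exact sequence $0\to\ul{C'}\to\ul C\to\ul{C''}\to0$. It splits, since $C''$ is invertible.

(b). As $I_3$ is coflasque, $0\to\ul{I_3}\to\ul{I_2}\to\ul{I_1}\to\ul{I_0}\to X\to0$ is a projective resolution. Compare it with (\ref{syzygy}) by Schanuel's lemma.

(c). A similar argument appears in \cite[Proposition 6.2]{scavia}. Since $X(1)=0$, the sequence $0\to Y\to P_1\to P_0\to0$ is exact, so $X(H)\cong H^1(H,Y)$ for all $H$. The connecting map embeds $H^1(G,Y)$ in $H^2(G,C)$, and the classes in its image vanish on all cyclic subgroups. By Shapiro's lemma $H^2(G,\Z[G/H])\cong\on{Hom}(H,\Q/\Z)$, so a class in this group which vanishes on all cyclic subgroups is zero. The same then holds for $H^2(G,C)$, because $C$ is invertible.
\end{proof}

\begin{prop}\label{torus}
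Let $L/k$ be a Galois extension with group $G$, and let $X$ be a $\Lambda$-module with $X(1)=0$. There is a $k$-torus $T$ split by $L$ such that $BT$ is stably rational, $e(T)$ is the exponent of $X$, and $\beta_T(d)=\omega(X/d)$ for all $d\geq1$.
\end{prop}

\begin{proof}
The map $\phi:P_1\to P_0$ in (\ref{syzygy}) is surjective, since $X(1)=0$. The sequence $0\to Y\to P_1\to P_0\to0$ is therefore the sequence of cocharacter lattices of an extension (\ref{resolution}) with $Q$ quasi-split. In particular $BT$ is stably rational. By (\ref{multiple}), $T_d$ is the pullback of $S\to Q$ along the $d$-th power map of $Q$, so
\[(T_d)_*=\ker\big((\phi,-d):P_1\oplus P_0\to P_0\big).\]
The map $(\phi,-d)$ gives a presentation of $X/d$, whence $\beta_T(d)=\omega(X/d)$. Finally, $d\alpha=0$ if and only if $d\cdot\on{id}_{P_0}$ factors through $\phi$. As $\ul{P_0}$ is projective, this is equivalent to $dX=0$.
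\end{proof}

All our modules will be built from the following ones. Let $p$ be a prime, and fix a surjection of $G$ onto a cyclic group $\Gamma_n$ of order $p^n$. For $0\leq i\leq n$, let $\Gamma_i$ be the quotient of $\Gamma_n$ of order $p^i$, and let $\chi_i:G\to\Gamma_i$ be the projection. For a permutation $G$-lattice $U$, set
\[X_i(U):=\on{coker}\big(\ul{\Z[\Gamma_i]\otimes U}\to\ul U\big),\]
the map being induced by the augmentation of $\Z[\Gamma_i]$. This is an additive functor of $U$. If $U=\Z[\Omega]$ for a $G$-set $\Omega$, then the sum over the $H$-orbit of $(\gamma,x)\in\Gamma_i\times\Omega$ is sent to $|\chi_i(H_x)|$ times the sum over the $H$-orbit of $x$, where $H_x$ is the stabilizer of $x$. Therefore
\begin{equation}\label{values}
X_i(U)(H)=\bigoplus_{x\in H\backslash\Omega}\Z/|\chi_i(H_x)|\Z.
\end{equation}

\begin{lemma}\label{blocks}
Let $U$ be a permutation $G$-lattice and $0\leq i\leq n$.
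\begin{enumerate}[label=(\alph*)]
\item We have $X_i(U)(1)=0$ and $p^iX_i(U)=0$. The exponent of $X_i(\Z)$ is $p^i$.
\item For $0\leq a\leq i$, multiplication by $p^a$ on $\ul U$ induces an isomorphism $X_{i-a}(U)\cong p^aX_i(U)$, natural in $U$.
\item For all $a\geq0$ we have $\omega(X_i(U)/p^a)=0$. In particular $\omega(X_i(U))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from (\ref{values}), because
\[|\chi_{i-a}(H_x)|=\max(1,|\chi_i(H_x)|/p^a).\]

(c). We may suppose that $a\leq i$. Let $R=\Z[\Gamma_i]$, with augmentation $\eps$, and let $g$ generate $\Gamma_i$. Let $D\leq\Gamma_i$ be the subgroup of order $p^a$. Then $R^D\cong\Z[\Gamma_i/D]$ and $\eps(R^D)=p^a\Z$. The kernel of $(\eps,-p^a):R\oplus\Z\to\Z$ is thus isomorphic to
\[I:=\eps^{-1}(p^a\Z)=(g-1)R+R^D.\]
The kernel of the surjection $R\oplus R^D\to I$, $(x,y)\mapsto(g-1)x+y$, is isomorphic to $\{x\in R:(g-1)x\in R^D\}$. For such an $x$ and $h\in D$, the element $(h-1)x$ is $g$-invariant and has augmentation zero, so it vanishes. Hence this kernel is isomorphic to $R^D$. We obtain an exact sequence of permutation lattices
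\[0\to R^D\to R\oplus R^D\to R\oplus\Z\xrightarrow{(\eps,-p^a)}\Z.\]
Tensor it with $U$ and apply Lemma \ref{omega}(b).
\end{proof}

\section{Failure of retract rationality at one prime power}\label{spikes}

\begin{prop}\label{spike}
Let $p$ be a prime, $n\geq1$ and $G=\Z/p^n\Z\times\Z/p\Z$. There are a non-unit $s_p\in\mc S(G)$ and $\Lambda$-modules $W_1,\dots,W_n$ such that $W_j(1)=0$, $p^nW_j=0$, and, for $0\leq a\leq n$,
\[\omega(W_j/p^a)=\begin{cases}s_p&\text{if $a=j$,}\\0&\text{if $a\neq j$.}\end{cases}\]
\end{prop}

\begin{proof}
We use the first projection of $G$ to define the functors $X_i$. Let $U:=\bigoplus_H\Z[G/H]$, where $H$ runs over the cyclic subgroups of $G$, and let $\eps:U\to\Z$ be the sum of the augmentations. For $1\leq j\leq n$, consider the composition
\[\theta_j:X_1(U)\xrightarrow{\eps}X_1(\Z)\cong p^{j-1}X_j(\Z)\subseteq X_j(\Z),\]
and let $E_j$ be its cokernel. We set $s_p:=\omega(E_1)$.

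If $H$ is cyclic, then $\eps(U^H)=\Z$, and so $E_1(H)=0$. Since $G$ is a non-cyclic $p$-group, $\eps(U^G)\subseteq p\Z$, and so $E_1(G)=\Z/p\Z$. By Lemma \ref{omega}(c), $s_p$ is not a unit. Applying Lemmas \ref{omega}(a) and \ref{blocks}(c) to
\[0\to E_1\to E_j\to X_j(\Z)/p^{j-1}\to0,\]
we get $\omega(E_j)=s_p$ for every $j$. For $a<j$ we have $E_j/p^a=X_j(\Z)/p^a$, so $\omega(E_j/p^a)=0$. We may therefore take $W_n:=E_n$.

Now let $j<n$. Denote by $\iota:X_1(U)\to X_{j+1}(U)$ the injection with image $p^jX_{j+1}(U)$ given by Lemma \ref{blocks}(b), and define
\[W_j:=\on{coker}\big((\iota,\theta_j):X_1(U)\to X_{j+1}(U)\oplus X_j(\Z)\big).\]
Then $W_j(1)=0$ and $p^{j+1}W_j=0$. If $a<j$, both $\iota$ and $\theta_j$ vanish modulo $p^a$, so
\[W_j/p^a=X_{j+1}(U)/p^a\oplus X_j(\Z)/p^a\]
and $\omega(W_j/p^a)=0$. Since $\iota$ also vanishes modulo $p^j$, and $p^jX_j(\Z)=0$, we have
\[W_j/p^j=X_{j+1}(U)/p^j\oplus E_j\]
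and $\omega(W_j/p^j)=s_p$. If $a>j$, then $W_j/p^a=W_j$. The injectivity of $\iota$ yields an exact sequence
\[0\to X_j(\Z)\to W_j\to X_{j+1}(U)/p^j\to0,\]
so $\omega(W_j)=0$ by Lemmas \ref{omega}(a) and \ref{blocks}(c).
\end{proof}

\section{Ideal classes in cyclotomic fields}\label{cyclotomic}

For every $t\geq1$ choose a primitive $t$-th root of unity $\zeta_t\in\overline\Q$, in such a way that $\zeta_{tt'}=\zeta_t\zeta_{t'}$ for coprime $t,t'$, and set $\mc O_t:=\Z[\zeta_t]$. We write class groups additively. An ideal class of a number field is \emph{supported at $p$} if it lies in the subgroup generated by the primes above $p$. This property is preserved by extension of ideals to a larger field.

\begin{prop}\label{classes}
Let $e\geq2$ and $N\geq1$. There are infinitely many $m$ prime to $e$ such that $\Cl(\mc O_m)$ contains a class which has order divisible by $N$ and is supported at $p$ for every prime $p\mid e$.
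\end{prop}

\begin{proof}
Choose a prime $\ell\equiv-1\pmod{8eN}$, and let $F:=\Q(\sqrt{-\ell})\subseteq\Q(\zeta_\ell)$. The units of $\mc O_F$ are $\pm1$, and its class number $h$ is smaller than $\ell$ by the class number formula. Every prime $p\mid e$ splits in $F$. Write $p\mc O_F=\mf p\overline{\mf p}$ and $\mf p^h=(\pi_p)$, and define
\[\delta:F^\times\to\Z,\qquad\delta(x):=\sum_{p\mid e}\big(v_{\mf p}(x)-v_{\overline{\mf p}}(x)\big).\]
Thus $\delta(p)=0$ and $\delta(\pi_p)=h$. Set $N':=(\ell-1)N$ and $n:=8h^2N'$.

\emph{Step 1: an auxiliary prime.} Let $F':=F(\zeta_n)$. As $\ell\nmid n$, we have $\on{Gal}(F'/F)=(\Z/n\Z)^\times$. The kernel of $F^\times/F^{\times n}\to F'^\times/F'^{\times n}$ is $H^1(\on{Gal}(F'/F),\mu_n)$. It is killed by $2$, because a central element of the Galois group acts on $\mu_n$ by inversion. Hence the character $x\mapsto\zeta_n^{2\delta(x)}$ of $F^\times$ extends to a homomorphism $F'^\times\to\mu_n$. By Kummer theory, there is $\sigma\in\on{Gal}(\overline\Q/F')$ such that
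\[\sigma(x^{1/n})=\zeta_n^{2\delta(x)}x^{1/n}\qquad\text{for all }x\in F^\times.\]
Let $F''$ be obtained from $F'$ by adjoining $p^{1/n}$ and $\pi_p^{1/n}$ for all $p\mid e$. It is Galois over $F$. By the Chebotarev density theorem, there are infinitely many primes $\mf q$ of $F$ of degree one, with residue characteristic $q\nmid e\ell n$, lying below a prime of $F''$ with Frobenius $\sigma|_{F''}$. Fix one of them. Then $q\equiv1\pmod n$, and modulo the prime of $F''$ we have
\[p^{(q-1)/n}\equiv1,\qquad\pi_p^{(q-1)/n}\equiv\zeta_n^{2h}.\]
Thus the order $f_p$ of $p$ in $\mathbb F_q^\times$ divides $(q-1)/n$. Since $\zeta_n^{4h}$ has order $2hN'$, we deduce that
\begin{equation}\label{order}
\text{the order of $\pi_p^{2f_p}$ in $(\mc O_F/\mf q)^\times$ is divisible by $2hN'$.}
\end{equation}

Let $K:=F(\zeta_q)$. The group $\Gamma:=\on{Gal}(K/F)$ is cyclic of order $q-1$. The only primes which ramify in $K/F$ are $\mf q$ and $\overline{\mf q}$, and they are totally ramified. Let $\mf Q$ and $\overline{\mf Q}$ be the primes of $K$ above them. For $p\mid e$, let $A_p\subseteq\Cl(K)$ be the $\Gamma$-submodule of classes supported at $p$.

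\emph{Step 2: the order of $A_p^\Gamma$ is divisible by $2hN'$.} For a fractional ideal $\mf A$ of $K$ prime to $q$, write $N_{K/F}(\mf A)^h=(x)$, and let $\psi(\mf A)$ be the class of $x^2$ in $(\mc O_F/\mf q)^\times$. This does not depend on the choice of $x$. If $\mf A=(y)$, then $N_{K/F}(y)\equiv y^{q-1}\equiv1\pmod{\mf Q}$, so $\psi(\mf A)=1$. Hence $\psi$ defines a $\Gamma$-invariant homomorphism on $\Cl(K)$. It sends a prime above $\mf p$ to $\pi_p^{2f_p}$. By (\ref{order}), the group of coinvariants $(A_p)_\Gamma$ has order divisible by $2hN'$. Since $\Gamma$ is cyclic and $A_p$ is finite, $|A_p^\Gamma|=|(A_p)_\Gamma|$.

\emph{Step 3: the index of $\langle[\mf Q]\rangle$ in $\Cl(K)^\Gamma$ divides $2h$.} This is the classical argument behind Chevalley's ambiguous class number formula. Let $I_K$ be the group of fractional ideals of $K$. The cokernel of $I_K^\Gamma\to\Cl(K)^\Gamma$ embeds in $H^1(\Gamma,K^\times/\mc O_K^\times)$. By Hilbert's Theorem 90, this group embeds in $H^2(\Gamma,\mc O_K^\times)$, which is a quotient of $\mc O_F^\times=\{\pm1\}$. The group $I_K^\Gamma$ is generated by $\mf Q$, $\overline{\mf Q}$ and the ideals extended from $F$. Since $\mf Q\overline{\mf Q}=(1-\zeta_q)$ is principal, the claim follows.

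\emph{Step 4: conclusion.} By Steps 2 and 3, the order of $A_p\cap\langle[\mf Q]\rangle$ is divisible by $N'$ for every $p\mid e$. The cyclic group $\langle[\mf Q]\rangle$ has only one subgroup of order $N'$, so a generator $c_0$ of this subgroup belongs to every $A_p$. Let $m:=\ell q$, and let $c\in\Cl(\mc O_m)$ be the extension of $c_0$. It is supported at every $p\mid e$. Its norm to $K$ is $\frac{\ell-1}{2}c_0$, which has order $2N$, so the order of $c$ is divisible by $N$. Varying $q$ gives infinitely many $m$.
\end{proof}

\section{Proof of Theorem \ref{main}(b)}\label{sufficiency}

We start with the case where $G=\langle\tau\rangle$ is cyclic. For $t$ dividing $|G|$, regard $\mc O_t$ as a quotient of $\Z[G]$ via $\tau\mapsto\zeta_t$. For a $G$-lattice $M$, let $\on{cl}_t(M)\in\Cl(\mc O_t)$ be the Steinitz class of $M\otimes_{\Z[G]}\mc O_t$ modulo torsion. This invariant is additive, and vanishes on permutation lattices.

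Endo and Miyata proved the following for cyclic $G$; see \cite[Theorems 1.5 and 3.3]{em} and \cite[Theorem 1.4]{ek}. Every coflasque lattice is invertible, every element of $\mc S(G)^\times$ is the class of a projective ideal of $\Z[G]$, and extension of projective ideals to the maximal order $\prod_t\mc O_t$ identifies $\mc S(G)^\times$ with the class group of this order. In other words,
\begin{equation}\label{em}
(\on{cl}_t)_t:\mc S(G)^\times\xrightarrow{\sim}\bigoplus_{t\mid|G|}\Cl(\mc O_t)
\end{equation}
is an isomorphism, and $\omega(X)$ lies in this finite group for every $\Lambda$-module $X$.

Let $p$ be a prime dividing $|G|$, let $t$ be a divisor of $|G|$ prime to $p$, and let $\mf p$ be a prime of $\mc O_t$ above $p$. Then $\mf p\mc O_{pt}=\mf P^{p-1}$ for a prime $\mf P$. We denote by $u(t,\mf p)\in\mc S(G)^\times$ the element whose components in (\ref{em}) are $[\mf p]$ at $t$, $-[\mf P]$ at $pt$, and zero elsewhere.

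\begin{lemma}\label{step}
With this notation, let $j\geq1$ be such that $p^j$ divides $|G|$. There is a $\Lambda$-module $X$ such that $X(1)=0$, $p^jX=0$, and
\[\omega(X/p^a)=\begin{cases}0&\text{if $0\leq a<j$,}\\u(t,\mf p)&\text{if $a\geq j$.}\end{cases}\]
\end{lemma}

\begin{proof}
Write $G=\Gamma_n\times\Delta$, where $\Gamma_n$ is the Sylow $p$-subgroup, and use the first projection to define the functors $X_i$. Let $R:=\Z[\Delta]$, a permutation $G$-lattice, and let $\mf m\subseteq R$ be the inverse image of $\mf p$. Since $R/pR$ is a product of fields, $\mf mR_{\mf m}=pR_{\mf m}$. Thus $\mf m$ is a projective $R$-module, and in particular an invertible $G$-lattice.

By functoriality, the ring $R$ acts on the finite $\Lambda$-module $X_j(R)$. Let $V$ be its $\mf m$-primary component. By Lemma \ref{blocks}, $V(1)=0$, $p^jV=0$, and
\[p^{j-1}V\cong X_1(R)_{\mf m}=X_1(R)/\mf mX_1(R).\]
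We claim that
\begin{equation}\label{claim}
\omega(p^{j-1}V)=u(t,\mf p).
\end{equation}
Granting this, let $\nu:=|\mc S(G)^\times|$ and $X:=V\oplus(V/p^{j-1})^{\oplus(\nu-1)}$. If $a<j$, then $X/p^a=(V/p^a)^{\oplus\nu}$, so $\omega(X/p^a)=0$. If $a\geq j$, then Lemma \ref{omega}(a) gives
\[\omega(X/p^a)=\omega(V)-\omega(V/p^{j-1})=\omega(p^{j-1}V),\]
as required.

It remains to prove (\ref{claim}). Let $R':=\Z[\Gamma_1\times\Delta]=\Z[\Gamma_1]\otimes R$, and let $\eps:R'\to R$ be the projection. Let $g$ be a generator of $\Gamma_1$, and let $\sigma$ be the sum of the elements of $\Gamma_1$. The invariants of a subgroup of $\Delta$ in a projective $R$-module are the image of the norm element of that subgroup. Hence $\mf m\cdot\ul R=\ul{\mf m}$, and $p^{j-1}V$ is the cokernel of the map $\ul{R'\oplus\mf m}\to\ul R$ given by $\eps$ and the inclusion. The kernel of $R'\oplus\mf m\to R$ is isomorphic to the maximal ideal $\mf n:=\eps^{-1}(\mf m)$ of $R'$.

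The element $z:=g-1+\sigma$ belongs to $\mf n$, as $\eps(z)=p$. It is not a zero divisor, since no character of $\Gamma_1$ vanishes on it. Let $J$ be the $\mf n$-primary component of $zR'$. Thus $J_{\mf n}=zR'_{\mf n}$, and $J$ is the unit ideal at all other maximal ideals. In particular $J$ is a projective $R'$-module. Localizing, we see that
\[\eps(J)=\mf m,\qquad J+\sigma R'=\mf n;\]
for the second equality, note that $(z,\sigma)=(g-1,p)$. Moreover
\[J\cap\sigma R'=J^{\Gamma_1}=\sigma J\cong\eps(J)=\mf m.\]
Since $\sigma R'\cong R$, we obtain an exact sequence of invertible $G$-lattices
\[0\to\mf m\to J\oplus R\to R'\oplus\mf m\to R.\]
By Lemma \ref{omega}(b), $\omega(p^{j-1}V)=2[\mf m]-[J]$.

We now compute the components in (\ref{em}). If $s\nmid p|\Delta|$, then $\on{cl}_s(J)=0$. If $s\mid p|\Delta|$, then $\on{cl}_s(J)=[J\mc O_s]$. As $\tau$ has order $t$ in the field $R'/\mf n$, the ideal $J\mc O_s$ is the unit ideal unless $s=t$ or $s=pt$. We have $J\mc O_t=\mf p$. Since $\zeta_{pt}=\zeta_p\zeta_t\equiv\zeta_t\pmod{\mf P}$, we have $\mf n\mc O_{pt}=\mf P$. The image of $z$ in $\mc O_{pt}$ is $\zeta-1$ for a primitive $p$-th root of unity $\zeta$, which is a uniformizer at $\mf P$. Hence $J\mc O_{pt}=\mf P$. In the same way, $\on{cl}_t(\mf m)=[\mf p]$ and $\on{cl}_s(\mf m)=0$ for $s\neq t$. This proves (\ref{claim}).
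\end{proof}

\begin{prop}\label{cyclic}
Let $e\geq2$, and let $f:\N\to A$ be additive of level $e$, with $A$ finite. There is an integer $m$ prime to $e$ such that, for $G=\Z/em\Z$, there exist an injective homomorphism $\kappa:A\to\mc S(G)^\times$ and a $\Lambda$-module $X$ of exponent $e$ with $X(1)=0$ and
\[\omega(X/d)=\kappa(f(d))\qquad\text{for all }d\geq1.\]
\end{prop}

\begin{proof}
Write $A=\bigoplus_i\Z/N_i\Z$, and let $r$ be the product of the primes dividing $e$. We denote by $\varphi$ and $\mu$ the functions of Euler and M\"obius. By Proposition \ref{classes}, there are pairwise distinct integers $m_i$ prime to $e$, and classes $c_i\in\Cl(\mc O_{m_i})$ supported at every $p\mid e$, such that $N_i$ divides the order of $\varphi(r)c_i$. Let $m:=\prod_im_i$. For $p\mid e$, let $\mc U_p\subseteq\mc S(G)^\times$ be the subgroup generated by all the $u(t,\mf p)$ with $\mf p$ above $p$. We first show that $A$ embeds in $\bigcap_{p\mid e}\mc U_p$.

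For $w\mid r$, let $c_{i,w}\in\Cl(\mc O_{m_iw})$ be the extension of $c_i$. Define $\gamma_i\in\mc S(G)^\times$ to have component
\[\mu(w)\varphi(r/w)\,c_{i,w}\]
at $m_iw$ for each $w\mid r$, and zero elsewhere. Fix $p\mid e$. For $w\mid r/p$ and $t=m_iw$, the components of $\gamma_i$ at $t$ and $pt$ form the pair
\[\mu(w)\varphi(r/(pw))\cdot\big((p-1)c_{i,w},\,-c_{i,pw}\big).\]
On the other hand, the components of $(p-1)u(t,\mf p)$ at $t$ and $pt$ are
\[\big((p-1)[\mf p],\,-[\mf p\mc O_{pt}]\big).\]
Since $c_{i,w}$ is supported at $p$, the first pair is an integral combination of pairs of the second kind. Summing over $w\mid r/p$, we get $\gamma_i\in\mc U_p$. The component at $m_i$ shows that $N_i$ divides the order of $\gamma_i$. As the sets of indices $\{m_iw:w\mid r\}$ are pairwise disjoint, the sum of the groups $\langle\gamma_i\rangle$ is direct. We thus obtain an embedding $\kappa:A\to\bigcap_{p\mid e}\mc U_p$.

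Let $p^n>1$ be the exact power of $p$ dividing $e$, and let $1\leq j\leq n$. Since $\mc U_p$ is finite, $\kappa(f(p^j)-f(p^{j-1}))$ is a sum of elements $u(t,\mf p)$ with $\mf p$ above $p$. For each term of this sum, take the module given by Lemma \ref{step} for this value of $j$. Let $X^{(p)}$ be the direct sum of all these modules, for all $j$, and of $X_n(\Z)$. By Lemmas \ref{step} and \ref{blocks}, $X^{(p)}(1)=0$, the exponent of $X^{(p)}$ is $p^n$, and
\[\omega(X^{(p)}/p^a)=\sum_{j=1}^{\min(a,n)}\kappa\big(f(p^j)-f(p^{j-1})\big)=\kappa(f(p^a))\]
for all $a\geq0$. The module $X:=\bigoplus_{p\mid e}X^{(p)}$ has the required properties, because $X/d=\bigoplus_{p\mid e}X^{(p)}/p^{v_p(d)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $e=1$ we take $G$ and $T$ trivial, so assume that $e\geq2$. Let $m,\kappa,X$ be given by Proposition \ref{cyclic}. Let $b$ be the product of the primes which have a power in $\Sigma$, and set
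\[G:=\Z/em\Z\times\Z/b\Z.\]
This group is cyclic if $\Sigma=\emptyset$. For $p\mid b$, its Sylow subgroup $G_p\cong\Z/p^{v_p(e)}\Z\times\Z/p\Z$ is also a quotient of $G$.

Let $L/k$ be Galois with group $G$. We apply Proposition \ref{torus} to the subextension with group $\Z/em\Z$ and the module $X$. For each $p\mid b$, we also apply it to the subextension with group $G_p$ and the module $\bigoplus_{j:\,p^j\in\Sigma}W_j$, where the $W_j$ are as in Proposition \ref{spike}. Let $T$ be the product of the resulting tori. Then $BT$ is stably rational, $e(T)=e$, and
\[\beta_T(d)=\kappa(f(d))+\sum_{p\in\Sigma(d)}s_p\]
in $\mc S(G)$, where all classes on the right have been inflated to $G$.

The first term is a unit. The class $s_p$ restricts to a non-unit on $G_p$, and to zero on the other Sylow subgroups. Hence $\Sigma(d)$ is the set of $p$ such that $\beta_T(d)|_{G_p}$ is not a unit. In particular, $BT[d]$ is retract rational if and only if $\Sigma(d)=\emptyset$. If $\beta_T(d)=\beta_T(d')$, it also follows that $\Sigma(d)=\Sigma(d')$. Then $f(d)=f(d')$, by Lemma \ref{cancel} and the injectivity of $\kappa$ and of inflation. The converse is clear from the formula for $\beta_T$. Thus $T$ realizes $(f,\Sigma)$.
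\end{proof}

\section{Application to the Noether Problem}\label{application}

\begin{proof}[Proof of Theorem \ref{sets}]
(a). By Theorem \ref{main}, the sets which occur are those of the form $\{d:\Sigma(d)=\emptyset\}$, with $\Sigma\subseteq\mc P(e)$. They satisfy the three conditions. Conversely, a set $\mc D$ satisfying the conditions is of this form for $\Sigma=\mc P(e)\setminus\mc D$.

(b). Let $T$ realize $(f,\Sigma)$, and let $f'(d)\in\prod_{p\mid e}\Z/2\Z$ be the indicator function of $\Sigma(d)$. Then $(f,f')$ is additive of level $e$, and it vanishes at $d$ exactly when $BT[d]$ is stably rational. Conversely, given $f$, apply Theorem \ref{main}(b) to $(f,\emptyset)$. This only requires a cyclic extension of $k$ of a given degree, which also exists when $k$ is finite.
\end{proof}

In particular, if $e$ is a prime power, every set containing $1$ and defined by a condition on $\gcd(d,e)$ occurs in both parts of Theorem \ref{sets}. We end with examples, two of which answer the questions of the introduction.

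\begin{example}
Let $L=\Q(\zeta_{15})$, so that $G\cong\Z/4\Z\times\Z/2\Z$. Let $T$ be the $\Q$-torus attached by Proposition \ref{torus} to the module $W_1$ of Proposition \ref{spike}, with $p=n=2$. Then $BT[d]$ is not retract rational if $d\equiv2\pmod4$, and is stably rational for all other $d$. Since $BT$ is stably rational and $T_4\cong T\times Q$, the torus $T$ is stably rational as well.
\end{example}

\begin{example}
The class group of $\Q(\sqrt{-23})$ has order $3$. It is generated by a prime above $2$, and also by a prime above $3$. It embeds in $\Cl(\mc O_{23})$, as $[\Q(\zeta_{23}):\Q(\sqrt{-23})]=11$. For $e=6$ and $A=\Z/3\Z$ we may therefore take $m=23$ in the proof of Proposition \ref{cyclic}, so that $G=\Z/138\Z$. Choose $f(2)=1$ and $f(3)=-1$. We obtain a $\Q$-torus $T$, split by $\Q(\zeta_{139})$, such that $BT[6]$ is stably rational, while $BT[2]$ and $BT[3]$ are not.
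\end{example}

\begin{example}
Let $e\geq1$, and let $f$ send the elements of $\mc P(e)$ to a basis of an $\mathbb F_2$-vector space. If $T$ realizes $(f,\emptyset)$, then $BT[m]$ and $BT[n]$ are stably birational only when $\gcd(m,e)=\gcd(n,e)$. Thus the period $e(T)$ in \cite[Theorem 1.1]{scavia} cannot be lowered for any value of $e(T)$, even among tori split by cyclic extensions.
\end{example}

\end{document}
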